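\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Critical exponents for overlap clusters of independent Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

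\begin{abstract}
Akritidis--Fytas--Weigel (2023) simulated the clusters on which two independent square-lattice Ising models are both constant, and reported non-standard critical exponents. In this paper, we determine the behavior of these clusters at the Curie point for every number of replicas. For two replicas, the one-arm and two-point exponents are exactly $1/8$ and $1/4$, and the density of the infinite cluster vanishes with exponent $1/8$. Moreover, the boundary cluster converges to the $\CLE_4$ carpet. For three or more replicas, cluster radii have exponential tails at the Curie point, and percolation starts only at a strictly lower temperature. These results are a lattice form of the additivity of conformal loop ensembles due to Sheffield--Werner (2012). The proof traps the cluster between the two-replica representation of Chayes--Machta--Redner (1998) and the carpet of a critical Brownian loop soup. A moment of the conformal radius then shows that the two bounds agree.
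\end{abstract}

\section{Introduction}\label{sec:intro}

The spin clusters of the planar Ising model are a basic example of strongly correlated percolation. On $\Z^2$, an infinite cluster appears exactly when the inverse temperature exceeds $\beta_c=\frac12\log(1+\sqrt2)$~\cite{CNPR76}. At $\beta_c$, the cluster boundaries converge to the conformal loop ensemble $\CLE_3$~\cite{BH19}. Many arguments and algorithms for spin systems use several independent copies of the model, called replicas. It is then natural to study the clusters on which all the replicas are constant.

For two replicas, these are the \emph{hard-constraint clusters} of~\cite{AFW23}. The simulations there indicate that they percolate at $\beta_c$, with non-standard exponents for the percolation strength and the mean cluster size. In the continuum, Sheffield and Werner~\cite{SW12} proved that superposing two independent $\CLE_3$'s produces a $\CLE_4$; see also~\cite{Wer05}. Wilson~\cite{Wil11} noted that this suggests the same description for the ``OR'' of two Ising models. However, convergence of the interfaces gives no control on obstacles of vanishing size. For instance, deleting each edge with probability $3/4$ does not alter the spins, yet it destroys all large clusters. This issue is delicate here because $\CLE_4$ corresponds to the critical intensity of the Brownian loop soup. We compute the exponents on the lattice (Theorem~\ref{thm:exp}), identify the scaling limit of the boundary cluster (Theorem~\ref{thm:cle}), and show that criticality is lost from three replicas on (Theorem~\ref{thm:three}).

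We state the results in Section~\ref{sec:results}, sketch the proofs in Section~\ref{sec:strategy}, and list some further questions in Section~\ref{sec:outlook}.

\subsection{Exponents and scaling limit of overlap clusters}\label{sec:results}

Let $\sigma^1,\dots,\sigma^k$ be independent Ising models on the same subgraph of $\Z^2$, at the same inverse temperature $\beta$. An \emph{overlap cluster} is a connected component of the graph formed by the edges $uv$ with $\sigma^i_u=\sigma^i_v$ for every $i$. A \emph{plus path} is a nearest-neighbor path on which all $k$ replicas equal $+1$.

Distances are measured in the sup norm, and $\Lambda_n=[-n,n]^2\cap\Z^2$. For $0\le m<n$, let $a_k^\beta(m,n)$ be the probability that a plus path joins $\Lambda_m$ to $\partial\Lambda_n$, when all replicas live on $\Lambda_n$ with $+$ boundary conditions. We omit $\beta$ when $\beta=\beta_c$.

\begin{theorem}\label{thm:exp}
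Let $k=2$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that $c\,n^{-1/8}\le a_2(0,n)\le n^{-1/8+o(1)}$ as $n\to\infty$.
\item For the critical model on $\Z^2$, as $|x|\to\infty$,
\[ c\,|x|^{-1/4}\le \PP[\,0\text{ and }x\text{ are in the same overlap cluster}\,]\le |x|^{-1/4+o(1)}. \]
\item Let $\theta(\beta)$ be the probability that an infinite plus path starts from $0$, when both replicas are in the plus state on $\Z^2$. Then $\theta(\beta)=(\beta-\beta_c)^{1/8+o(1)}$ as $\beta\downarrow\beta_c$.
\end{enumerate}
\end{theorem}

By (ii), the cluster of the origin has $n^{7/4+o(1)}$ vertices in $\Lambda_n$ on average. Thus the exponents for the percolation strength and the mean cluster size are exactly the Ising values $1/8$ and $7/4$. The lower bounds follow quickly from~\cite{CMR98}. The content of the theorem is that the upper bounds match them.

Now let $D$ be a bounded Jordan domain. A \emph{discretization} of $D$ is a family of simply connected unions of faces $D_\delta$ of $\delta\Z^2$ whose boundary curves converge uniformly to $\partial D$. For critical replicas on $D_\delta$ with $+$ boundary conditions, let $K_\delta$ be the overlap cluster of $\partial D_\delta$, viewed as a union of closed edges. The \emph{carpet} of a CLE in $D$ is the set of points of $\overline D$ that are not strictly inside any loop.

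\begin{theorem}\label{thm:cle}
For $k=2$, the set $K_\delta$ converges in law to the $\CLE_4$ carpet in $D$, with respect to the Hausdorff distance.
\end{theorem}

\begin{theorem}\label{thm:three}
There are $\varepsilon_0,c,C>0$ such that the following holds for all $k\ge3$ and $|\beta-\beta_c|\le\varepsilon_0$. If each replica is sampled from an arbitrary Gibbs measure on $\Z^2$ at inverse temperature $\beta$, then
\[ \PP[\text{the overlap cluster of }0\text{ reaches }\partial\Lambda_N]\le Ce^{-cN}\qquad\text{for all }N\ge1. \]
\end{theorem}

Together with~\cite{CNPR76}, this shows that for $k\ge3$ there is no infinite overlap cluster for any $\beta\le\beta_c+\varepsilon_0$. So the overlap clusters percolate at the Curie point if and only if $k\le2$.

\begin{remark}\label{rmk:AHL}
The work closest to Theorem~\ref{thm:cle} is that of Alcalde L\'opez, Heeney and Lis~\cite{AHL26}, which builds on the scaling limit of double random currents~\cite{DCLQ21}. It concerns a percolation $\omega$ that keeps each edge of the overlap clusters with probability $2\sqrt2-2$. Among other things, it shows that the boundary cluster of $\omega$ converges to the $\CLE_4$ carpet. Theorem~\ref{thm:cle} says that restoring all the deleted edges does not change this limit. It could also be deduced from~\cite{AHL26} and Proposition~\ref{prop:upper} below. Our proof uses neither~\cite{AHL26} nor~\cite{DCLQ21}, and it gives a short new proof of the Hausdorff convergence of the boundary cluster of $\omega$.
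\end{remark}

\subsection{Proof strategy}\label{sec:strategy}

The argument has two steps.

\emph{Step 1: Two bounds with the same exponent.}
In the scaling limit, the outermost loops of each replica are the outer boundaries of the clusters of a Brownian loop soup of intensity $1/2$. A plus path from the boundary cannot enter these loops. We deduce that any limit of $K_\delta$ lies in the carpet of a soup of intensity $k/2$. This is a $\CLE_4$ carpet for $k=2$, with one-arm exponent $1/8$, and it is trivial for $k\ge3$. In the other direction, for $k=2$ the cluster $K_\delta$ contains the boundary cluster $K^\omega_\delta$ of $\omega$, and
\[ \PP[z\in K^\omega_\delta]=\langle\sigma_z\rangle^+_{D_\delta}\sim\mathsf C\,\delta^{1/8}\,\CR(z,D)^{-1/8}, \]
where $\CR$ denotes the conformal radius. Theorems~\ref{thm:exp} and~\ref{thm:three} follow from these bounds by multiscale arguments.

\emph{Step 2: Equality of the two bounds.}
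The quantity $\CR(z,\cdot)^{-1/8}$ does not increase in expectation when we discover the $\CLE_4$ loops that leave a small square $B$ around $z$. We imitate this exploration on the lattice and compare with the formula above. The comparison leaves no room: whenever the $\CLE_4$ loop around $z$ stays in $B$, the limit of $K^\omega_\delta$ must reach $\overline B$. This gives Theorem~\ref{thm:cle}.

\subsection{Outlook}\label{sec:outlook}

The following questions are not settled here.

\begin{itemize}
\item The paper~\cite{AFW23} also considers \emph{soft-constraint} clusters, on which only the product $\sigma^1\sigma^2$ is constant. These contain the overlap clusters, so Theorem~\ref{thm:exp} gives lower bounds on their connectivities. We do not compute their exponents.

\item We expect a positive power of $\log n$ to be hidden in the upper bound of Theorem~\ref{thm:exp}(i). Such a correction would explain why simulations see exponents other than $1/8$ and $7/4$.

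\item Keep each edge of the two-replica overlap clusters independently with probability $p$. Our proofs show that Theorem~\ref{thm:exp}(i)--(ii) and Theorem~\ref{thm:cle} hold for all $p\in[2\sqrt2-2,1]$. Is there exponential decay for every $p<2\sqrt2-2$?

\item Theorem~\ref{thm:three} reflects the fact that the central charges of the replicas add up to more than $1$. We expect the same conclusion for two critical three-state Potts models, and for an Ising model paired with a three-state Potts model.
\end{itemize}

\noindent{\bf Organization of the paper.} Section~\ref{sec:description} collects the discrete and continuum inputs and proves the loop soup bound. Section~\ref{sec:cle} proves Theorem~\ref{thm:cle}. Section~\ref{sec:exponents} proves Theorems~\ref{thm:exp} and~\ref{thm:three}.

\section{Loop soup description of independent Ising models}\label{sec:description}

We recall the Ising model and its two-replica representation in Section~\ref{sec:ising}, and CLE and loop soups in Section~\ref{sec:soup}. In Section~\ref{sec:barrier}, we use loop soups to bound $K_\delta$ from above.

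\subsection{The Ising model and the two-replica representation}\label{sec:ising}

The Ising model on a finite graph gives weight $\exp(\beta\sum_{uv}\sigma_u\sigma_v)$ to $\sigma\in\{\pm1\}^V$. We freely use the domain Markov property, the FKG and Griffiths inequalities, and monotonicity in the boundary conditions~\cite{FV17}. The FKG inequality and monotonicity also hold for products of independent replicas. We need three exact results. In them, $t=\beta-\beta_c>0$ is small, $e=(1,0)$, and $\langle\cdot\rangle^+_\beta$ is the plus state on $\Z^2$.

\begin{enumerate}[(I1)]
\item There is a constant $\mathsf C>0$ such that, for every discretized Jordan domain and every $z\in D$,
\[ \langle\sigma_z\rangle^+_{D_\delta,\beta_c}=(\mathsf C+o(1))\,\delta^{1/8}\,\CR(z,D)^{-1/8}\qquad\text{as }\delta\to0, \]
where $z$ is identified with a nearest vertex~\cite{CHI15}.

\item We have $\langle\sigma_0\sigma_x\rangle_{\beta_c}\asymp(1+|x|)^{-1/4}$, $\langle\sigma_0\rangle^+_\beta\asymp t^{1/8}$, and $\langle\sigma_0\sigma_e\rangle^+_\beta-\langle\sigma_0\sigma_e\rangle_{\beta_c}\le Ct\log(1/t)$~\cite{MW73}.

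\item For fixed $\varepsilon>0$ and $1\le r\le t^{-1+\varepsilon}$, we have $\langle\sigma_0\sigma_e\rangle^+_{\Lambda_r,\beta}-\langle\sigma_0\sigma_e\rangle^+_\beta\le C/r$. Indeed, up to a constant, the left-hand side is at most the mixing rate of the FK--Ising model at scale $r$. This rate is of order $1/r$ at criticality~\cite{HS13}. It changes by at most a bounded factor below the correlation length~\cite{DCM22}, which is of order $1/t$.
\end{enumerate}
Input (I3) is only used for Theorem~\ref{thm:exp}(iii).

Now let $k=2$, and let $(\xi_{uv})$ be independent Bernoulli variables with parameter $1-e^{-4\beta}$. At $\beta_c$, this parameter is $2\sqrt2-2$. Let $\omega$ be the set of edges $uv$ such that $\xi_{uv}=1$, $\sigma^1_u=\sigma^1_v$ and $\sigma^2_u=\sigma^2_v$. The next lemma is due to Chayes, Machta and Redner~\cite{CMR98}.

\begin{lemma}\label{lem:CMR}
On a finite graph with $+$ boundary conditions, $\langle\sigma_z\rangle^+=\PP[z\overset{\omega}{\leftrightarrow}\text{boundary}]$. With free boundary conditions,
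\[ \langle\sigma_x\sigma_y\rangle=\PP[x\overset{\omega}{\leftrightarrow}y],\qquad \langle\sigma_x\sigma_y\sigma_{x'}\sigma_{y'}\rangle\ge\PP[x\overset{\omega}{\leftrightarrow}y,\ x'\overset{\omega}{\leftrightarrow}y']. \]
\end{lemma}

\begin{proof}
Put $\tau=\sigma^1\sigma^2$. In the joint law of $(\sigma^1,\tau,\omega)$, an open edge $uv$ has weight $2\sinh(2\beta)\1\{\sigma^1_u=\sigma^1_v,\ \tau_u=\tau_v\}$. A closed edge has weight $e^{-2\beta}$ if $\tau_u=\tau_v$, and weight $1$ otherwise. So given $(\tau,\omega)$, the configuration $\sigma^1$ assigns independent fair signs to the clusters of $\omega$, except that clusters meeting a $+$ boundary have sign $+$. The claims follow by averaging over these signs.
\end{proof}

Let $K^\omega_\delta$ be the union of $\partial D_\delta$ and all the $\omega$-paths that start from it. Then $K^\omega_\delta\subset K_\delta$. Moreover, $\{z\in K^\omega_\delta\}$ is the event that $z$ is joined to $\partial D_\delta$ by a plus path whose edges have $\xi=1$. It is therefore increasing in $(\sigma^1,\sigma^2,\xi)$.

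\subsection{Preliminaries on CLE and Brownian loop soups}\label{sec:soup}

The \emph{hull} of a compact set $Y\subset\mathbb C$ is the complement of the unbounded component of $\mathbb C\setminus Y$. The hull of a loop is called a \emph{filled loop}.

The dual edges that separate opposite spins of an Ising configuration split into non-crossing loops, once we fix the local turning rule at the dual vertices of degree four. We use the leftmost rule of~\cite{BH19} and call the resulting loops \emph{Ising loops}. Benoist and Hongler~\cite{BH19} proved that, at $\beta_c$ and with $+$ boundary conditions, the Ising loops in $D_\delta$ converge in law to a nested $\CLE_3$ in $D$. Here two loop collections are $\varepsilon$-close if they have a partial matching in which matched loops are within uniform distance $\varepsilon$, and unmatched loops have diameter at most $\varepsilon$.

A \emph{cluster} of a Brownian loop soup is a maximal family of loops linked by finite chains of intersections. A \emph{finite subcluster} is a finite family of loops with connected union. We normalize the intensity $c$ so that it equals the central charge, and use the following facts.

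\begin{enumerate}[(L1)]
\item For $c=1/2$ (resp.\ $c=1$), the outer boundaries of the outermost clusters form a $\CLE_3$ (resp.\ $\CLE_4$). The filled loops of these ensembles are disjoint closed Jordan disks in $D$. Only finitely many have diameter above a given value, and each fixed point is a.s.\ strictly inside one of them. For $c>1$, there is a.s.\ a single cluster~\cite{SW12}.

\item Let $B\subset D$ be a simply connected domain. Let $\wt B$ be obtained from $B$ by removing the closure of the union of the filled $\CLE_4$ loops that are not contained in $B$. Given $\wt B$, the remaining loops form independent $\CLE_4$'s in the components of $\wt B$~\cite{SW12}.

\item Let $\gamma_z$ be the $\CLE_4$ loop around $z$, and write $\CR(z,\gamma_z)$ for the conformal radius of its interior. Then $\log\CR(z,D)-\log\CR(z,\gamma_z)$ has the law of the exit time of $[-\pi,\pi]$ by a standard Brownian motion~\cite{SSW09}. In particular,
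\begin{equation}\label{eq:tail}
F(u):=\PP[\CR(z,\gamma_z)\le u\,\CR(z,D)]\sim\tfrac4\pi\,u^{1/8}\qquad\text{as }u\downarrow0.
\end{equation}

\item For $c\le1$, a.s.\ every cluster is approximated by finite subclusters, in the sense that the traces, the hulls and the outer boundaries all converge in Hausdorff distance~\cite[Section 4]{BCL16}.

\item Almost surely, Brownian loops have no touchings with themselves or with each other, and hence every finite subcluster is stable in the following sense~\cite[Section 5]{BCL16}. Let $y$ be an interior point of its hull. If each of its loops is replaced by a loop that is close enough in the uniform distance, then the union is still connected, and $y$ is still an interior point of its hull.
\end{enumerate}

\subsection{Description of barriers via loop soups}\label{sec:barrier}

We fix the following coupling at $\beta=\beta_c$. Any sequence $\delta\to0$ has a subsequence along which the Ising loops of the $k$ replicas, the set $K_\delta$ and (for $k=2$) the set $K^\omega_\delta$ converge jointly in law. By Skorokhod's theorem, we may assume that the convergence is almost sure. Call the limits $\Gamma^1,\dots,\Gamma^k$, $\cK$ and $\cK^\omega$. The $\Gamma^i$ are independent nested $\CLE_3$'s.

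By (L1), we can enlarge the probability space with independent loop soups $\cL^1,\dots,\cL^k$ of intensity $1/2$, such that $\cL^i$ generates the outermost loops of $\Gamma^i$. Their union $\cL$ is a soup of intensity $k/2$. For $k\le2$, let $\wh\Gamma$ be the CLE generated by $\cL$, and let $\wh\cK$ be its carpet. For $k=3$, set $\wh\cK=\partial D$.

A \emph{barrier} is a compact connected set that is covered by the open interiors of finitely many loops of $\Gamma^1\cup\dots\cup\Gamma^k$.

\begin{lemma}\label{lem:barrier}
Almost surely, the following statements hold.
\begin{enumerate}[(a)]
\item Let $k\le2$. If $y$ is strictly inside a loop $\gamma\in\wh\Gamma$ and $O$ is an open set meeting $\gamma$, then some barrier meets $O$ and has $y$ in the interior of its hull.
\item Let $k=3$. Every $y\in D$ is in the interior of the hull of some barrier.
\item If $Y$ is a barrier, then $K_\delta\cap\hull(Y)=\emptyset$ for all small $\delta$.
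\end{enumerate}
\end{lemma}

\begin{proof}
We first find a finite subcluster of $\cL$ with the properties required of the barrier. In case (a), it is given by (L4).

In case (b), take a round annulus $A$ with rational center and radii, such that $\overline A$ and its inner disk lie in $D$, and the open inner disk contains $y$. Let $A_1$ and $A_2$ be obtained by slitting $A$ along its left and right horizontal radius, respectively. By (L1), the loops of $\cL$ contained in $A_j$ form a single cluster. Choose one loop in the upper half of $A$ and one in the lower half. Join them by a finite chain of loops in $A_1$, and by another in $A_2$. The union of the two chains contains a closed curve that winds once around $A$, so its hull contains the inner disk.

Each loop of the finite subcluster belongs to some $\cL^i$, so it lies in a filled loop of $\Gamma^i$. This filled loop is a closed Jordan disk. Hence the Brownian loop can be moved into its open interior by an arbitrarily small uniform perturbation. By (L5), the union of the perturbed loops is the desired barrier.

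For (c), uniform convergence of loops preserves winding numbers on compact sets that avoid the limit loop. So for small $\delta$, the set $Y$ is covered by filled Ising loops. An edge of $K_\delta$ crosses no Ising loop of any replica, and $K_\delta$ is connected to $\partial D_\delta$. Hence $K_\delta$ avoids every filled Ising loop, and in particular it avoids $Y$. Since $K_\delta$ is connected and contains $\partial D_\delta$, which lies outside $\hull(Y)$ for small $\delta$, it also avoids $\hull(Y)$.
\end{proof}

\begin{proposition}\label{prop:upper}
For $k\in\{1,2,3\}$, almost surely $\cK\subset\wh\cK$. Consequently, for integers $L\ge2$ and a constant $C_0$,
\begin{equation}\label{eq:cross}
\lim_{L\to\infty}\limsup_{n\to\infty}a_1(n,Ln)=0,\qquad
\limsup_{n\to\infty}a_2(n,Ln)\le C_0L^{-1/8},\qquad
\lim_{n\to\infty}a_3(n,3n)=0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:barrier}, every $y\in D\setminus\wh\cK$ has a neighborhood that $K_\delta$ avoids for small $\delta$. This proves the inclusion.

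Take $D=(-1,1)^2$ and $\delta=1/(Ln)$. The inclusion holds for every subsequential limit, so
\[ \limsup_{n\to\infty}a_k(n,Ln)\le\PP\big[\wh\cK\cap[-1/L,1/L]^2\ne\emptyset\big]. \]
For $k=1$, the right-hand side tends to $0$ as $L\to\infty$, because $0$ is a.s.\ inside a loop. For $k=3$, it equals $0$. For $k=2$, the event implies $\CR(0,\gamma_0)\le4\sqrt2/L$ by Koebe's theorem, and we conclude with~\eqref{eq:tail}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cle} via the conformal radius}\label{sec:cle}

In this section, $k=2$ and we work in the coupling of Section~\ref{sec:barrier}. Thus $\wh\Gamma$ is a $\CLE_4$, and
\begin{equation}\label{eq:sandwich}
\cK^\omega\subset\cK\subset\wh\cK.
\end{equation}

Fix $z\in D$, and let $B$ be the open square with center $z$ and half-side $\varepsilon$. We call $B$ \emph{admissible} if $\overline B\subset D$ and $\PP[\max_{y\in\gamma_z}|y-z|=\varepsilon]=0$. The second condition excludes only countably many $\varepsilon$. Define $\wt B$ as in (L2). Almost surely, $z\in\wt B$ if and only if $\gamma_z\subset B$. In that case, $\CR(z,\wt B)$ denotes the conformal radius of the component of $z$.

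The theorem follows from two opposite inequalities. The first concerns only $\CLE_4$.

\begin{lemma}\label{lem:moment}
We have $\E\big[\CR(z,\wt B)^{-1/8};\ z\in\wt B\big]\le\CR(z,D)^{-1/8}$.
\end{lemma}

\begin{proof}
By (L2) and (L3), for every $u>0$,
\[ F\big(u/\CR(z,D)\big)=\PP[\CR(z,\gamma_z)\le u]\ge\E\big[F\big(u/\CR(z,\wt B)\big);\ z\in\wt B\big]. \]
Divide by $\frac4\pi u^{1/8}$, let $u\downarrow0$, and apply~\eqref{eq:tail} and Fatou's lemma.
\end{proof}

The second comes from the lattice.

\begin{proposition}\label{prop:moment}
If $B$ is admissible, then
\[ \E\big[\CR(z,\wt B)^{-1/8};\ z\in\wt B,\ \cK^\omega\cap\overline B\ne\emptyset\big]\ge\CR(z,D)^{-1/8}. \]
\end{proposition}

We deduce the theorem in Section~\ref{sec:deduce}. Section~\ref{sec:circuits} contains an estimate on circuits, which is used in Section~\ref{sec:explore} to prove Proposition~\ref{prop:moment}.

\subsection{Proof of Theorem~\ref{thm:cle} given Proposition~\ref{prop:moment}}\label{sec:deduce}

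\begin{proof}[Proof of Theorem~\ref{thm:cle}]
Comparing Lemma~\ref{lem:moment} with Proposition~\ref{prop:moment}, we see that almost surely
\begin{equation}\label{eq:implies}
\gamma_z\subset B\quad\Longrightarrow\quad\cK^\omega\cap\overline B\ne\emptyset.
\end{equation}
This holds simultaneously for all rational $z$ and, for each of them, for a countable dense set of admissible half-sides.

Let $y\in\wh\cK\cap D$, and let $\varepsilon>0$ be small. Only finitely many filled loops of $\wh\Gamma$ have diameter at least $\varepsilon$. They are disjoint closed Jordan disks, and $y$ is interior to none of them. So they miss some nonempty open subset of the $\varepsilon$-neighborhood of $y$. A rational point $z$ in this subset has a loop $\gamma_z$ of diameter less than $\varepsilon$. Apply~\eqref{eq:implies} with a half-side in $(\varepsilon,2\varepsilon)$ to get $\dist(y,\cK^\omega)\le3\varepsilon$.

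Since $\cK^\omega$ is closed and contains $\partial D$, we obtain $\wh\cK\subset\cK^\omega$. By~\eqref{eq:sandwich}, $\cK^\omega=\cK=\wh\cK$. So every subsequential limit of $K_\delta$ is a $\CLE_4$ carpet.
\end{proof}

\subsection{Plus circuits}\label{sec:circuits}

Let $\PP_{\Z^2}$ be the law of two independent critical Ising models on $\Z^2$. Let $\mathrm{Circ}(m,n)$ be the event that a closed plus path in $\{m\le|x|\le n\}$ surrounds the origin.

\begin{lemma}\label{lem:circuit}
We have $\lim_{M\to\infty}\liminf_{n\to\infty}\PP_{\Z^2}[\mathrm{Circ}(n,Mn)]=1$.
\end{lemma}

\begin{proof}
\emph{One scale.} Work first in a large box with free boundary conditions. Let $N$ be the number of pairs $(x,y)\in\Lambda_n\times(\Lambda_n+6ne)$ that are connected in $\omega$. Lebowitz's inequality~\cite{Leb74} bounds the four-point function by the sum of the three products of two-point functions. Combining it with Lemma~\ref{lem:CMR} and (I2), we get, once the box is large enough,
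\[ \E[N]\ge cn^{15/4},\qquad\E[N^2]\le Cn^{15/2}. \]
So with probability bounded below, an $\omega$-path joins $\Lambda_n$ to $\partial\Lambda_{3n}$. Both replicas are constant on this path, and the law is invariant under a global flip of either replica. Hence a plus path joins $\Lambda_n$ to $\partial\Lambda_{3n}$ with probability bounded below. This event is local, so the bound passes to $\PP_{\Z^2}$. By symmetry, a $2n\times6n$ rectangle is crossed in the short direction by a plus path with probability bounded below.

Declare an edge open if both replicas are $+1$ at both endpoints. Under $\PP_{\Z^2}$, this bond percolation is positively associated and invariant under the symmetries of $\Z^2$. For such a model, the Russo--Seymour--Welsh theorem of K\"ohler-Schindler and Tassion~\cite{KST23} turns a lower bound for short crossings into a lower bound for long crossings, uniformly in $n$. Applying FKG to four long crossings, we find $c_1>0$ such that
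\[ \PP_{\Z^2}[\mathrm{Circ}(n,3n)]\ge c_1\qquad\text{for all }n\ge1. \]

\emph{Many scales.} By~\eqref{eq:cross}, we can fix $L$ such that $a_1(r,Lr)\le c_1/4$ for all large $r$. Put $G=\mathrm{Circ}(2Lr,6Lr)$. Let $q$ be the probability of $G$ given that both replicas equal $-1$ on $\Lambda_r$.

In each replica separately, reveal $\Lambda_r$, the $+$ clusters that meet $\Lambda_r$, and the neighbors of these clusters. Outside an event of probability at most $2a_1(r,Lr)\le c_1/2$, both revealed sets lie in $\Lambda_{Lr}$. Each revealed set contains $\Lambda_r$ and imposes $-$ boundary conditions on its complement. So in this case the conditional probability of $G$ is at most $q$. It follows that $c_1\le c_1/2+q$.

By monotonicity, $G$ has conditional probability at least $q\ge c_1/2$ given any configuration on $\Lambda_r$. Applying this with $r=(6L)^in$ for $i=0,\dots,j-1$ gives, for large $n$,
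\[ \PP_{\Z^2}[\mathrm{Circ}(n,(6L)^jn)]\ge1-(1-c_1/2)^j. \qedhere \]
\end{proof}

\subsection{Exploration of the large Ising loops}\label{sec:explore}

Fix $s>0$ and let $\delta$ be much smaller than $s$. Consider the union of $\mathbb C\setminus B$ and all the filled Ising loops, of either replica, that have diameter at least $s$. Let $W=W_{\delta,s}$ be the connected component of this union that contains $\mathbb C\setminus B$. It is a closed set, and it takes finitely many values.

\begin{lemma}\label{lem:stop}
The event $\{W=w\}$ is determined by the spins within distance $2s$ of $w$.
\end{lemma}

\begin{proof}
Consider two pairs of configurations that agree within distance $2s$ of $w$, and suppose that $W=w$ for the first pair. Since $w$ is connected and unbounded, a filled loop meets $w$ if and only if the loop itself does.

For the first pair, every loop of diameter at least $s$ that meets $w$ is contained in $w$. The turning rule is local, so it is also a loop of the second pair. Conversely, take a loop of the second pair that meets $w$ and has diameter at least $s$. Trace it from a point of $w$ until the traced arc has diameter at least $s$. This arc stays within distance $s+\delta$ of $w$, so it is part of a loop of the first pair. That loop meets $w$ and has diameter at least $s$, so it is common to both pairs.

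Thus the filled loops of diameter at least $s$ that meet $w$ are the same for both pairs. Hence $W=w$ for the second pair as well.
\end{proof}

The next lemma compares $W$ with the $\CLE_4$ exploration in (L2).

\begin{lemma}\label{lem:W}
Let $B$ be admissible. Almost surely, the following statements hold.
\begin{enumerate}[(a)]
\item For every compact set $V\subset\wt B$ and all small $s$, we have $\dist(V,W)>2s$ for all small $\delta$.
\item If $z\notin\wt B$, then for all small $s$ and then all small $\delta$, the set $K_\delta$ avoids every connected set that contains $z$ and is disjoint from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $s$. For small $\delta$, the Ising loops of diameter at least $s$ are matched with loops from a fixed finite subfamily of $\Gamma^1\cup\Gamma^2$. If two filled loops of this subfamily are disjoint, or if one is disjoint from $\mathbb C\setminus B$, then the same holds on the lattice for small $\delta$. So $W$ lies within distance $o(1)$ of the union of $\mathbb C\setminus B$ and the filled loops of the subfamily that are linked to it by chains of intersections.

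Each filled loop of $\Gamma^i$ is contained in a filled loop of $\wh\Gamma$, because $\cL^i\subset\cL$. The filled loops of $\wh\Gamma$ are disjoint. So each such chain lies in a single filled loop of $\wh\Gamma$, and that loop is not contained in $B$. Hence $W$ lies within distance $o(1)$ of $\mathbb C\setminus\wt B$. The claim follows for all $s<\frac12\dist(V,\mathbb C\setminus\wt B)$.

(b) By admissibility, $\gamma_z$ meets the open set $\mathbb C\setminus\overline B$. Lemma~\ref{lem:barrier}(a) gives a barrier $Y$ that meets $\mathbb C\setminus\overline B$ and has $z$ in its hull. For small $s$ and then small $\delta$, the set $Y$ is covered by filled Ising loops of diameter at least $s$. Since $Y$ is connected, $Y\subset W$. A connected set that contains $z$ and avoids $W$ therefore lies in $\hull(Y)$. We conclude with Lemma~\ref{lem:barrier}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
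Fix $\eta\in(0,\varepsilon/10)$ and $m\ge1$, and take $s<\eta/2$. Let $V_1$ be the closed square with center $z$ and half-side $\eta$. Let $V_2,V_3,\dots$ enumerate the closed Jordan polygons with rational vertices and axis-parallel sides that have $z$ in their interior. We write $\CR(z,V_j)$ for the conformal radius of the interior, and $V_{j,\delta}\subset V_j$ for a discretization.

Let $\mathrm{Good}$ be the event $\{\dist(V_1,W)>2s\}$. On this event, let $J$ be the index $j\le m$ that maximizes $\CR(z,V_j)$ subject to $\dist(V_j,W)>2s$, with ties broken by the smallest index. Then $V_J\subset B$ and $\CR(z,V_J)\ge\eta$.

\emph{Step 1: The complement of $\mathrm{Good}$.}
Suppose that $z\in K^\omega_\delta$, and that a closed plus path surrounds $z$ at distances between $3\eta$ and $\varepsilon/2$. This path meets the plus path from $z$ to $\partial D_\delta$, so it belongs to $K_\delta$. It therefore avoids all filled Ising loops. Since it also lies in $B$, it separates $W$ from the square of half-side $3\eta$ around $z$, and $\mathrm{Good}$ holds.

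The event $\{z\in K^\omega_\delta\}$ and the existence of such a closed path are both increasing. Also, the measure with $+$ boundary conditions dominates $\PP_{\Z^2}$. By FKG, Lemma~\ref{lem:circuit}, Lemma~\ref{lem:CMR} and (I1),
\begin{equation}\label{eq:good}
\liminf_{\delta\to0}\frac{\PP[z\in K^\omega_\delta,\ \mathrm{Good}]}{\mathsf C\,\delta^{1/8}}\ge(1-b(\eta))\,\CR(z,D)^{-1/8},
\end{equation}
where $b(\eta)$ does not depend on $s$ or $m$, and $b(\eta)\to0$ as $\eta\to0$.

\emph{Step 2: The Markov property.}
Fix $j\le m$. Condition on the spins at all vertices that are not interior to $V_{j,\delta}$, and on $\xi$ at all edges with no interior endpoint. By Lemma~\ref{lem:stop}, this determines the event $\mathrm{Good}\cap\{J=j\}$. It also determines the event that an $\omega$-path with no interior vertex joins $\partial D_\delta$ to $\partial V_{j,\delta}$.

If $z\in K^\omega_\delta$, then the latter event occurs. In addition, $z$ is joined to $\partial V_{j,\delta}$ by a plus path whose edges all have an interior endpoint and $\xi=1$. This last event is increasing. By monotonicity and Lemma~\ref{lem:CMR}, its conditional probability is at most $\langle\sigma_z\rangle^+_{V_{j,\delta}}$. We sum over $j$ and apply (I1) to the finitely many polygons $V_1,\dots,V_m$. This gives
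\begin{equation}\label{eq:markov}
\frac{\PP[z\in K^\omega_\delta,\ \mathrm{Good}]}{\mathsf C\,\delta^{1/8}}\le(1+o(1))\,\E[X_{\delta,s}],\qquad
X_{\delta,s}:=\1\{\mathrm{Good},\ K^\omega_\delta\cap V_J\ne\emptyset\}\,\CR(z,V_J)^{-1/8}.
\end{equation}
Note that $0\le X_{\delta,s}\le\eta^{-1/8}$.

\emph{Step 3: Passing to the limit.}
Let $\rho_m=\max\{\CR(z,V_j):j\le m,\ V_j\subset\wt B\}$, with $\max\emptyset=0$. We claim that almost surely
\begin{equation}\label{eq:limsup}
\limsup_{s\to0}\,\limsup_{\delta\to0}X_{\delta,s}\le\1\{z\in\wt B,\ \cK^\omega\cap\overline B\ne\emptyset\}\,\max(\eta,\rho_m)^{-1/8}.
\end{equation}
If $z\notin\wt B$, the left-hand side vanishes by Lemma~\ref{lem:W}(b). If $\cK^\omega\cap\overline B=\emptyset$, it vanishes because $V_J\subset B$. Otherwise, Lemma~\ref{lem:W}(a) shows that $\CR(z,V_J)\ge\rho_m$ on $\mathrm{Good}$, for small $s$ and then small $\delta$. This proves~\eqref{eq:limsup}.

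Combine~\eqref{eq:good}, \eqref{eq:markov} and~\eqref{eq:limsup}, using the reverse Fatou lemma first in $\delta$ and then along a sequence $s\to0$. Next let $m\to\infty$. On $\{z\in\wt B\}$ we have $\rho_m\uparrow\CR(z,\wt B)$, so bounded convergence gives
\[ (1-b(\eta))\,\CR(z,D)^{-1/8}\le\E\big[\max(\eta,\CR(z,\wt B))^{-1/8};\ z\in\wt B,\ \cK^\omega\cap\overline B\ne\emptyset\big]. \]
Finally, bound the maximum below by $\CR(z,\wt B)$ and let $\eta\to0$.
\end{proof}

\section{Derivation of the exponents: Proofs of Theorems~\ref{thm:exp} and~\ref{thm:three}}\label{sec:exponents}

Both theorems follow from~\eqref{eq:cross} and a submultiplicative bound. For $l<m<n$, a plus path from $\Lambda_l$ to $\partial\Lambda_n$ contains a plus path from $\Lambda_l$ to $\partial\Lambda_m$ inside $\Lambda_m$. It also contains one from $\partial\Lambda_m$ to $\partial\Lambda_n$ that avoids the interior of $\Lambda_m$. We condition on the spins outside this interior and use monotonicity. This gives, for every $\beta$ and $k$,
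\begin{equation}\label{eq:submult}
a^\beta_k(l,n)\le a^\beta_k(l,m)\,a^\beta_k(m,n).
\end{equation}

\subsection{Two replicas: Proof of Theorem~\ref{thm:exp}}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(i) By Lemma~\ref{lem:CMR} and (I1), $a_2(0,n)\ge\langle\sigma_0\rangle^+_{\Lambda_n}\ge cn^{-1/8}$.

For the upper bound, fix $\varepsilon>0$ and choose $L$ with $3C_0\le L^\varepsilon$. By~\eqref{eq:cross}, there is $j_0$ such that
\begin{equation}\label{eq:scale}
a_2(L^j,L^{j+1})\le2C_0L^{-1/8}\qquad\text{for all }j\ge j_0.
\end{equation}
Iterating~\eqref{eq:submult} gives $a_2(0,n)\le C(\varepsilon)\,n^{-1/8+\varepsilon}$.

(ii) The two replicas take one of four pairs of values on an overlap cluster. By symmetry, it is enough to bound the probability that a plus path joins $0$ to $x$. Such a path joins $0$ and $x$ to the boundaries of the disjoint boxes of radius $n=\lfloor|x|/3\rfloor$ centered at these points. By the Markov property and monotonicity, the probability in (ii) is at most $4a_2(0,n)^2$. The upper bound now follows from (i).

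For the lower bound, consider $\Lambda_N$ with free boundary conditions, and let $|x|<M<N$. By Lemma~\ref{lem:CMR},
\[ \langle\sigma_0\sigma_x\rangle_{\Lambda_N}\le\PP[\,0\text{ and }x\text{ are joined within }\Lambda_M\text{ in an overlap cluster}\,]+4a_2(0,M). \]
Let $N\to\infty$ and then $M\to\infty$, and use (I2).

(iii) Let $t=\beta-\beta_c$. For $n<N$, Lemma~\ref{lem:CMR} shows that under $+$ boundary conditions on $\Lambda_N$, a plus path joins $0$ to $\partial\Lambda_n$ with probability at least $\langle\sigma_0\rangle^+_\beta$. Letting $N\to\infty$ and then $n\to\infty$ gives $\theta(\beta)\ge\langle\sigma_0\rangle^+_\beta\ge ct^{1/8}$.

For the upper bound, fix $\varepsilon\in(0,1/8)$ and let $2\le m\le t^{-1+\varepsilon}$. We compare the Ising measures on $\Lambda_m$ with $+$ boundary conditions at $\beta$ and at $\beta_c$. The sum of their two relative entropies equals
\[ t\sum_{uv}\Big(\langle\sigma_u\sigma_v\rangle^+_{\Lambda_m,\beta}-\langle\sigma_u\sigma_v\rangle^+_{\Lambda_m,\beta_c}\Big). \]
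Consider an edge at distance $r$ from $\partial\Lambda_m$. By Griffiths' inequality and (I3), the first expectation is at most $\langle\sigma_0\sigma_e\rangle^+_\beta+C/(1+r)$. The second is at least $\langle\sigma_0\sigma_e\rangle_{\beta_c}$. By (I2), the whole expression is therefore at most
\[ C\big(tm\log m+t^2m^2\log(1/t)\big)\le C\,t^\varepsilon\log(1/t). \]
By Pinsker's inequality, the total variation distance between the two measures tends to $0$ as $t\downarrow0$, uniformly in such $m$. The same holds for pairs of replicas.

Take $L$ and $j_0$ as in~\eqref{eq:scale}. For small $t$, we obtain
\[ a_2^\beta(L^j,L^{j+1})\le3C_0L^{-1/8}\le L^{-1/8+\varepsilon}\qquad\text{whenever }j\ge j_0\text{ and }L^{j+1}\le t^{-1+\varepsilon}. \]
By monotonicity, $\theta(\beta)\le a^\beta_2(0,n)$ for every $n$. So~\eqref{eq:submult} gives $\theta(\beta)\le C(\varepsilon)\,t^{(1-\varepsilon)(1/8-\varepsilon)}$. Since $\varepsilon$ is arbitrary, the proof is complete.
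\end{proof}

\subsection{Three or more replicas: Proof of Theorem~\ref{thm:three}}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Adding replicas only shrinks the overlap clusters, so we may take $k=3$. The replicas take one of eight triples of values on the cluster of the origin. The flip of a Gibbs measure is again a Gibbs measure. So it suffices to bound the probability of a plus path from $0$ to $\partial\Lambda_N$.

By~\eqref{eq:cross}, we can fix $n$ with $a_3(n,3n)<16^{-49}$. For this $n$, the quantity $a^\beta_3(n,3n)$ is continuous in $\beta$. Choose $\varepsilon_0$ so that it is less than $16^{-49}$ whenever $|\beta-\beta_c|\le\varepsilon_0$.

Call $x\in2n\Z^2$ \emph{active} if a plus path joins $x+\Lambda_n$ to the boundary of $x+\Lambda_{3n}$. Given all the spins outside the interior of $x+\Lambda_{3n}$, this has probability at most $a^\beta_3(n,3n)$. Hence any $j$ sites whose boxes $x+\Lambda_{3n}$ are disjoint are all active with probability at most $16^{-49j}$.

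Let $N\ge10n$ and $M=\lfloor N/(2n)\rfloor$. If a plus path joins $0$ to $\partial\Lambda_N$, then every $x$ whose box $x+\Lambda_n$ it visits is active. So there is a self-avoiding path of $M$ active sites of $2n\Z^2$ that starts from $0$, with diagonal steps allowed. There are at most $8^M$ candidates for this path. Each box $x+\Lambda_{3n}$ meets exactly $49$ such boxes, itself included. So each candidate contains at least $M/49$ sites with disjoint boxes. The probability of a plus path from $0$ to $\partial\Lambda_N$ is therefore at most $8^M16^{-M}=2^{-M}$.
\end{proof}

\end{document}
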